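\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\refitem}{\par\smallskip\noindent\hangindent2.3em\hangafter1 }

\begin{document}

\centerline{\Large A SHORT PROOF OF ASYMPTOTIC NORMALITY}
\smallskip
\centerline{\Large FOR THE GENERALIZED PORTMANTEAU TEST}
\smallskip
\centerline{\Large OF INDEPENDENCE}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\noindent We give a short, self-contained proof of the theorem of Shao (2009, {\it Econometric Theory} 25, 195--210) on the null distribution of a frequency-domain test of independence for series with short memory, long memory or anti-persistence. Given one series, the statistic is close to a quadratic form in the innovations of the other. The eigenvalues of this form are those of a weighted sample autocovariance matrix of white noise, and one use of Lindeberg's method reduces the problem to a sum of independent chi-squared variables. Both feasible versions of the test follow from a single perturbation lemma. Several of the original conditions are relaxed, and a condition implicit in the original centering is identified.

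\section{Introduction}

A standard way to test whether two time series are independent is to prewhiten them and add up the squared cross-correlations of the residuals. Haugh (1976) used a fixed number of lags, and Hong (1996) used kernel weights over a growing number of lags. Building on the goodness-of-fit test of Chen and Deo (2004), Shao (2009) moved the prewhitening to the frequency domain. This allowed him to treat linear processes
\begin{equation}\label{eq:model}
X_{1t}=\sum_{j=0}^\infty a_{1j}u_{t-j},\qquad X_{2t}=\sum_{j=0}^\infty a_{2j}v_{t-j},\qquad t\in\mathbb Z,
\end{equation}
with arbitrary memory parameters in $(-1/2,1/2)$. His main theorem states that the resulting statistic is asymptotically normal under independence. Two further theorems allow the spectral densities to be estimated. Later work, such as Horv\'ath and Rice (2014), Betken and Dehling (2021) and Andriollo (2026), concerns other statistics or hypotheses, and we know of no second proof of Shao's results.

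The original proof is long. It splits a form of degree four in the innovations into a martingale and several remainders, and it checks the conditions of the martingale central limit theorem by expanding products of eight innovations into cumulants. It also needs a separate variance calculation and fourth-order bounds on the prewhitening errors.

Two observations remove these steps. First, the numerator of the statistic is a squared seminorm. The prewhitening errors can therefore be discarded by the triangle inequality, and only their second moments matter. Second, what remains is $u'Y'Yu$, where the rows of $Y$ are weighted circular shifts of a filtered copy of $v$. The filter changes only phases, so it disappears from the small matrix $YY'$, which is nearly diagonal. Once $u$ has been replaced by a Gaussian vector, $Y'Y$ and $YY'$ can be interchanged, and the limit can be read off. The only central limit theorem we quote is Lyapunov's.

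The tools are not new. The approximation of a Fourier transform by that of the innovations is Bartlett's. The bound we need for it (Lemma~\ref{lem:bartlett}) is essentially Lemma 3 of Robinson (1995), on which Shao also relies. The replacement method is due to Lindeberg (1922); for quadratic forms see Rotar' (1973) and G\"otze and Tikhomirov (1999). Eigenvalue conditions for the normality of such forms appear in de Jong (1987) and Bhansali et al.\ (2007), and Giraitis and Koul (2013) combine them with the Bartlett approximation for weighted sums of periodograms. We prove the versions that we use. Our contribution is the reduction just described and a common treatment of the two feasible statistics.

One point about the statement needs care. The natural centering is a Riemann sum, which Shao replaces by an integral. This is valid for every kernel of bounded variation, but not for every kernel that his assumption literally allows. We prove the limit theorem with the sum for all of his kernels, and thereby obtain his formulation in every case in which it is true; see Remark~\ref{rem:center}.

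We write $|x|$ for the Euclidean norm of a vector, and $\|M\|$ and $\|M\|_F$ for the spectral and Frobenius norms of a matrix. Convergence in distribution is denoted by $\to_D$, and all limits are as $n\to\infty$. Numbered items of Shao (2009) refer to the arXiv version.

Section~\ref{sec:2} defines the statistics and states the theorems, and the Appendix proves them. The statistics are unchanged, so we refer to Shao (2009) for simulations.

\section{The Statistics and Their Limits under Independence}\label{sec:2}

We observe the processes (\ref{eq:model}) at times $t=1,\dots,n$. Their coefficients are real and square summable.

\begin{assumption}\label{as:innov}
Each of $\{u_t\}$ and $\{v_t\}$ is an iid sequence with mean $0$, variance $1$ and a finite fourth moment.
\end{assumption}

For $k=1,2$, put
\[
A_k(\lambda)=\sum_{j\ge0}a_{kj}e^{ij\lambda},\qquad f_k(\lambda)=\frac{|A_k(\lambda)|^2}{2\pi},\qquad w_k(\lambda)=\frac1{\sqrt{2\pi n}}\sum_{t=1}^nX_{kt}e^{it\lambda}.
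\]
The transfer function $A_k$ has period $2\pi$ and satisfies $A_k(-\lambda)=\overline{A_k(\lambda)}$. Let $\lambda_j=2\pi j/n$. Given a kernel $K$ and a bandwidth $B_n$, let $K_h=K(h/B_n)$ and $W(\lambda)=(2\pi)^{-1}\sum_{|h|<n}K_he^{-ih\lambda}$. For positive functions $\psi_1,\psi_2$ define
\[
\hat f_{kl}(\lambda)=\frac{2\pi}{n}\sum_{j=1}^{n-1}W(\lambda-\lambda_j)\frac{w_k(\lambda_j)\overline{w_l(\lambda_j)}}{\sqrt{\psi_k(\lambda_j)\psi_l(\lambda_j)}},\qquad k,l=1,2,
\]
and
\[
T_n[\psi_1,\psi_2]=\frac{4\pi^2}{n}\sum_{m=0}^{n-1}|\hat f_{12}(\lambda_m)|^2\,\prod_{k=1}^2\Big\{\frac{2\pi}{n}\sum_{m=0}^{n-1}\hat f_{kk}(\lambda_m)\Big\}^{-1}.
\]
Shao's infeasible statistic is $T_n=T_n[f_1,f_2]$.

\begin{assumption}\label{as:kernel}
The kernel $K:\R\to[-1,1]$ is even, vanishes outside $[-1,1]$, is differentiable off a finite set, and has $K(0)=1$.
\end{assumption}

Write
\[
s(K)=\int K^2,\qquad d(K)=\int K^4,\qquad s_n=\sum_hK_h^2,\qquad \sigma_n^2=2B_nd(K).
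\]
As the normalization by $\sigma_n$ requires, $d(K)>0$ is understood throughout.

\begin{assumption}\label{as:band}
$B_n\to\infty$ and $B_n(\log^2n)/n\to0$.
\end{assumption}

Shao also requires $\log^2n=o(B_n)$, which we do not need.

\begin{assumption}\label{as:memory}
For $k=1,2$, there are $d_k\in(-1/2,1/2)$ and $G_k\in(0,\infty)$ such that $f_k(\lambda)\sim G_k|\lambda|^{-2d_k}$ as $\lambda\to0$. Moreover, $A_k$ is differentiable on $(0,\pi]$, and $|A_k'(\lambda)|\le c|A_k(\lambda)|/\lambda$ there for some constant $c$.
\end{assumption}

By the derivative bound, $\lambda^{2c}|A_k(\lambda)|^2$ is nondecreasing on $(0,\pi]$. It is positive near $0$, so $A_k$ has no zero in $(0,\pi]$. Hence, for some constant $C$,
\begin{equation}\label{eq:A}
C^{-1}\lambda^{-d_k}\le|A_k(\lambda)|\le C\lambda^{-d_k},\qquad |A_k'(\lambda)|\le C\lambda^{-d_k-1},\qquad 0<\lambda\le\pi.
\end{equation}

\begin{theorem}\label{th:1}
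Let $\{u_t\}$ be independent of $\{v_t\}$, and let Assumptions \ref{as:innov}--\ref{as:memory} hold. Then
\begin{equation}\label{eq:main}
\frac{nT_n-s_n}{\sqrt{2B_nd(K)}}\to_DN(0,1).
\end{equation}
Consequently,
\begin{equation}\label{eq:shao}
\frac{nT_n-B_ns(K)}{\sqrt{2B_nd(K)}}\to_DN(0,1)
\end{equation}
if and only if $s_n-B_ns(K)=o(\sqrt{B_n})$. In particular, (\ref{eq:shao}) holds whenever $K$ has bounded variation.
\end{theorem}

\begin{remark}\label{rem:center}
Shao's Theorem 2.1 is (\ref{eq:shao}), and the proof of his Lemma 4.5 uses the estimate $s_n=B_ns(K)+O(1)$. Comparing the sum with the integral on each interval $[h/B_n,(h+1)/B_n]$ shows that $|s_n-B_ns(K)|$ is at most the total variation of $K^2$. The estimate therefore holds if $K'$ is bounded off the finite exceptional set, as it is for the Bartlett, Tukey and Parzen kernels.

Assumption~\ref{as:kernel} alone is not enough for (\ref{eq:shao}). Let $K(0)=1$, let $K=0$ outside $[-1,1]$, and let
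\[
K(x)=\cos(2\pi8^mx)\quad\text{for }2^{-m}<|x|\le2^{1-m},\quad m\ge1.
\]
This kernel is differentiable except at $0$ and $\pm1$, and $s(K)=1$. Let $B_n=8^N$ be the largest power of $8$ not exceeding $\sqrt n$. Then $K_h=1$ for $|h|\le2B_n^{2/3}$, while $K_h^2$ averages exactly $1/2$ over each block $2^{-m}<h/B_n\le2^{1-m}$ with $1\le m<N$. Thus $s_n=B_n+2B_n^{2/3}+1$, and (\ref{eq:shao}) fails. Centering by a finite sum, as Hong (1996) also does, avoids the problem.
\end{remark}

\subsection{The First Feasible Statistic}

Suppose that $f_k$ belongs to a family of spectral densities $f_k(\cdot\,;\theta_k)$, $\theta_k\in\Theta_k\subset\R^{q_k}$. Define $T_n(\hat\theta)=T_n[f_1(\cdot\,;\hat\theta_1),f_2(\cdot\,;\hat\theta_2)]$.

\begin{assumption}\label{as:param}
For $k=1,2$, we have $f_k=f_k(\cdot\,;\theta_{k0})$ with $\theta_{k0}$ interior to $\Theta_k$, and $|\hat\theta_k-\theta_{k0}|=O_p(n^{-1/2})$. On a fixed neighborhood of $\theta_{k0}$, the function $\log f_k(\lambda;\cdot)$ is twice continuously differentiable, and its first and second partial derivatives are bounded in absolute value by $C\lambda^{-1/8}$ for $0<\lambda\le\pi$.
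\end{assumption}

This follows from Shao's Assumption 2.5 and the smoothness conditions in his Assumption 2.7. His Assumptions 2.6 and 2.7(3) are not needed.

\begin{theorem}\label{th:2}
Under the hypotheses of Theorem~\ref{th:1} and Assumption~\ref{as:param}, all conclusions of Theorem~\ref{th:1} hold with $T_n(\hat\theta)$ in place of $T_n$.
\end{theorem}

\subsection{The Second Feasible Statistic}

Now let the processes (\ref{eq:model}) be fractional autoregressions,
\[
\alpha_1(L)(1-L)^{d_1}X_{1t}=\nu_1u_t,\qquad \alpha_2(L)(1-L)^{d_2}X_{2t}=\nu_2v_t.
\]
Here $L$ is the lag operator, $\nu_k>0$, and $\alpha_k(z)=1+\sum_{l\ge1}\alpha_{kl}z^l$ has absolutely summable coefficients. Thus $f_k(\lambda)=\nu_k^2(2\pi)^{-1}|1-e^{i\lambda}|^{-2d_k}|\alpha_k(e^{i\lambda})|^{-2}$.

Let $\hat\gamma_k=(\hat d_k,\hat\alpha_{k1},\dots,\hat\alpha_{kp_k})'$ estimate $\gamma_{k0}=(d_k,\alpha_{k1},\dots,\alpha_{kp_k})'$, where the order $p_k\ge1$ depends on $n$. Put $\hat\alpha_k(z)=1+\sum_{l=1}^{p_k}\hat\alpha_{kl}z^l$, and define $T_n(\hat\gamma)=T_n[\psi_1,\psi_2]$ with
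\begin{equation}\label{eq:far}
\psi_k(\lambda)=\frac{\nu_k^2}{2\pi}|1-e^{i\lambda}|^{-2\hat d_k}|\hat\alpha_k(e^{i\lambda})|^{-2}.
\end{equation}
The constants $\nu_k$ cancel from the statistic, so they need not be known.

\begin{assumption}\label{as:far}
For $k=1,2$, the function $\alpha_k$ has no zero in $|z|\le1$, and $|\hat\gamma_k-\gamma_{k0}|=O_p(\sqrt{p_k/n})$.
\end{assumption}

This follows from Shao's Assumptions 2.8 and 2.9. For estimators with this rate, see Bhansali et al.\ (2006).

\begin{theorem}\label{th:3}
In addition to the hypotheses of Theorem~\ref{th:1} and Assumption~\ref{as:far}, suppose that for $k=1,2$,
\begin{equation}\label{eq:p}
\sum_{l>p_k}|\alpha_{kl}|=o(n^{-1/2}),\qquad p_k^2B_n=o(n),\qquad p_k^4=o(n).
\end{equation}
Then all conclusions of Theorem~\ref{th:1} hold with $T_n(\hat\gamma)$ in place of $T_n$.
\end{theorem}

Shao's Theorem 2.3 assumes that the tail sum is $o(\sqrt{B_n}/(n\log n))$, that $p_k^2\log^2n=o(B_n)$, and that $p_k^2B_n=o(n)$. These conditions imply (\ref{eq:p}).

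\bigskip
\centerline{REFERENCES}
\medskip

\refitem Andriollo, A. (2026) Causality versus serial correlation: an asymmetric portmanteau test. arXiv:2606.07715.

\refitem Betken, A. \& H. Dehling (2021) Test for independence of long-range dependent time series using distance covariance. arXiv:2107.03041.

\refitem Bhansali, R. J., L. Giraitis \& P. S. Kokoszka (2006) Estimation of the memory parameter by fitting fractionally differenced autoregressive models. {\it Journal of Multivariate Analysis} 97, 2101--2130.

\refitem Bhansali, R. J., L. Giraitis \& P. S. Kokoszka (2007) Convergence of quadratic forms with nonvanishing diagonal. {\it Statistics and Probability Letters} 77, 726--734.

\refitem Chen, W. \& R. S. Deo (2004) A generalized portmanteau goodness-of-fit test for time series models. {\it Econometric Theory} 20, 382--416.

\refitem de Jong, P. (1987) A central limit theorem for generalized quadratic forms. {\it Probability Theory and Related Fields} 75, 261--277.

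\refitem Giraitis, L. \& H. L. Koul (2013) On asymptotic distributions of weighted sums of periodograms. {\it Bernoulli} 19, 2389--2413.

\refitem G\"otze, F. \& A. N. Tikhomirov (1999) Asymptotic distribution of quadratic forms. {\it Annals of Probability} 27, 1072--1098.

\refitem Haugh, L. D. (1976) Checking the independence of two covariance-stationary time series: a univariate residual cross-correlation approach. {\it Journal of the American Statistical Association} 71, 378--385.

\refitem Hong, Y. (1996) Testing for independence between two covariance stationary time series. {\it Biometrika} 83, 615--625.

\refitem Horv\'ath, L. \& G. Rice (2014) Testing for independence between functional time series. arXiv:1403.5710.

\refitem Lindeberg, J. W. (1922) Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. {\it Mathematische Zeitschrift} 15, 211--225.

\refitem Robinson, P. M. (1995) Gaussian semiparametric estimation of long range dependence. {\it Annals of Statistics} 23, 1630--1661.

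\refitem Rotar', V. I. (1973) Some limit theorems for polynomials of second order. {\it Teoriya Veroyatnostei i ee Primeneniya} 18, 527--534.

\refitem Shao, X. (2009) A generalized portmanteau test for independence between two stationary time series. {\it Econometric Theory} 25, 195--210. arXiv:0810.2276.

\section{Appendix}

The hypotheses of Theorem~\ref{th:1} are in force throughout. We take $n>4B_n$, and $C$ denotes a constant, free of $n$, whose value may change. Let $\kappa=\max(3,\E u_0^4,\E v_0^4)$. If the $x_s$ are independent with mean $0$, variance $1$ and fourth moment at most $\kappa$, then expanding the power gives, for real $c_s$,
\begin{equation}\label{eq:four}
\E\Big(\sum_sc_sx_s\Big)^4\le\kappa\Big(\sum_sc_s^2\Big)^2.
\end{equation}

Coordinates of $n$-vectors are read modulo $n$, and products and conjugates of vectors are taken coordinatewise. Let $u=(u_1,\dots,u_n)'$ and $v=(v_1,\dots,v_n)'$. The Fourier transform $\tilde x_j=n^{-1/2}\sum_{t=1}^nx_te^{it\lambda_j}$ is unitary. On $\mathbb C^n$ define the seminorm $\|\cdot\|_K$ by
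\begin{equation}\label{eq:norm}
\|a\|_K^2=\frac1n\sum_{|h|\le B_n}K_h^2\Big|\sum_{j=0}^{n-1}a_je^{ih\lambda_j}\Big|^2\le|a|^2,
\end{equation}
where the inequality follows from Parseval's identity.

For $1\le j\le n-1$ put $\xi_j=w_1(\lambda_j)/\sqrt{f_1(\lambda_j)}$ and $\eta_j=w_2(\lambda_j)/\sqrt{f_2(\lambda_j)}$, and set $\xi_0=\eta_0=0$. With $\psi_k=f_k$,
\[
\hat f_{12}(\lambda)=\frac1n\sum_{|h|\le B_n}K_he^{-ih\lambda}\sum_j\xi_j\bar\eta_je^{ih\lambda_j},
\]
and similarly for $\hat f_{11}$ and $\hat f_{22}$. Summing over the Fourier frequencies gives $\sum_m|\hat f_{12}(\lambda_m)|^2=\|\xi\bar\eta\|_K^2$, $\sum_m\hat f_{11}(\lambda_m)=|\xi|^2$ and $\sum_m\hat f_{22}(\lambda_m)=|\eta|^2$. Hence
\begin{equation}\label{eq:T}
nT_n=\frac{\|\xi\bar\eta\|_K^2}{(|\xi|^2/n)(|\eta|^2/n)}.
\end{equation}

Finally, let $g_{kj}=A_k(\lambda_j)/|A_k(\lambda_j)|$ for $j\ne0$, let $g_{k0}=1$, and set
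\[
U_j=g_{1j}\tilde u_j,\qquad V_j=g_{2j}\tilde v_j,\qquad R=\xi-U,\qquad S=\eta-V.
\]
The pairs $(U,R)$ and $(V,S)$ are independent, and $\E U_j\bar U_l=\E V_j\bar V_l={\bf 1}(j=l)$ for $0\le j,l<n$. Lemma~\ref{lem:bartlett} below, which uses no other lemma, shows that
\begin{equation}\label{eq:R}
\E|R|^2+\E|S|^2\le C\log n,\qquad \E|\xi_j|^2+\E|\eta_j|^2\le C.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Lemma~\ref{lem:num} with $\phi_j=1$ and Assumption~\ref{as:band} give $\|\xi\bar\eta-U\bar V\|_K=o_p(1)$ and $\|U\bar V\|_K=O_p(\sqrt{B_n})$. By the triangle inequality,
\begin{equation}\label{eq:num}
\|\xi\bar\eta\|_K^2=\|U\bar V\|_K^2+o_p(\sqrt{B_n})=O_p(B_n).
\end{equation}
Next, $|U|^2/n=|u|^2/n=1+O_p(n^{-1/2})$ and $|R|/\sqrt n=O_p(\sqrt{(\log n)/n})$. The same bounds hold for $V$ and $S$, so
\begin{equation}\label{eq:den}
|\xi|^2/n=1+o_p(B_n^{-1/2}),\qquad |\eta|^2/n=1+o_p(B_n^{-1/2}).
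\end{equation}
Now (\ref{eq:T}) gives $nT_n=\|U\bar V\|_K^2+o_p(\sqrt{B_n})$, and (\ref{eq:main}) follows from Lemma~\ref{lem:clt}. The left sides of (\ref{eq:main}) and (\ref{eq:shao}) differ by the nonrandom number $(s_n-B_ns(K))/\sigma_n$, which gives the stated equivalence. Kernels of bounded variation were dealt with in Remark~\ref{rem:center}.
\end{proof}

\begin{lemma}\label{lem:num}
For every nonrandom $\phi\in\mathbb C^n$,
\[
\E\|\phi U\bar V\|_K^2=\frac{s_n|\phi|^2}{n},\qquad 
\E\|\phi(\xi\bar\eta-U\bar V)\|_K^2\le C\max_j|\phi_j|^2\,\frac{B_n\log^2n}{n}.
\]
\end{lemma}

\begin{proof}
By scaling, assume $\max_j|\phi_j|\le1$. Fix $h$ and put $c_j=\phi_je^{ih\lambda_j}$. The $V_j$ are orthonormal and independent of $(U,R)$, so
\[
\E\Big|\sum_jc_jU_j\bar V_j\Big|^2=|\phi|^2,\qquad \E\Big|\sum_jc_jR_j\bar V_j\Big|^2\le\E|R|^2.
\]
Likewise $\E|\sum_jc_jU_j\bar S_j|^2\le\E|S|^2$. By the Cauchy--Schwarz inequality and independence, $\E|\sum_jc_jR_j\bar S_j|^2\le\E|R|^2\,\E|S|^2$. Since $\xi\bar\eta-U\bar V=R\bar V+U\bar S+R\bar S$, it remains to multiply by $K_h^2/n$, sum over $h$, and use (\ref{eq:R}) and $s_n\le2B_n+1$.
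\end{proof}

\begin{lemma}\label{lem:clt}
$(\|U\bar V\|_K^2-s_n)/\sigma_n\to_DN(0,1)$.
\end{lemma}

\begin{proof}
Define $y$ by $\tilde y_j=\overline{g_{1j}}\,g_{2j}\tilde v_j$. The multipliers have modulus one and are conjugated when $j$ is replaced by $n-j$. Hence $y$ is the image of $v$ under a nonrandom real orthogonal matrix, and $\E y_t^4\le\kappa$ by (\ref{eq:four}). We have $U_j\bar V_j=\tilde u_j\overline{\tilde y_j}$ and $|\tilde y_j|=|\tilde v_j|$, so Parseval's identity gives
\[
\sum_jU_j\bar V_je^{ih\lambda_j}=\sum_{t=1}^nu_ty_{t+h},\qquad 
\frac1n\sum_{t=1}^ny_ty_{t+h}=\frac1n\sum_{t=1}^nv_tv_{t+h}=:c(h).
\]
Let $Y$ be the matrix with entries $n^{-1/2}K_hy_{t+h}$, for $|h|\le B_n$ and $1\le t\le n$. Put $M=Y'Y$ and $\Gamma=YY'$. These two matrices depend only on $v$ and have the same nonzero eigenvalues, and
\[
\|U\bar V\|_K^2=u'Mu,\qquad \Gamma_{hl}=K_hK_l\,c(h-l),\qquad M_{tt}=\frac1n\sum_hK_h^2y_{t+h}^2.
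\]

\emph{Step 1: $\Gamma$ is nearly diagonal.} Let $\Delta=\Gamma-\operatorname{diag}(K_h^2)$. For $0<|m|<n/2$, the $n$ products $v_tv_{t+m}$ are orthonormal, so $\E c(m)^2=1/n$. Also $\E(c(0)-1)^2\le\kappa/n$, and $\E M_{tt}^2\le\kappa s_n^2/n^2$ by Minkowski's inequality. Therefore
\begin{equation}\label{eq:small}
\E\|\Delta\|_F^2+\E(\tr\Delta)^2+\E\sum_tM_{tt}^2\le\frac{3\kappa s_n^2}{n}=o(B_n).
\end{equation}
In particular,
\begin{equation}\label{eq:norms}
\begin{aligned}
\|M\|&=\|\Gamma\|\le1+\|\Delta\|_F=o_p(\sqrt{B_n}),\\
\|M\|_F&=\|\Gamma\|_F\le\sqrt{s_n}+\|\Delta\|_F=O_p(\sqrt{B_n}).
\end{aligned}
\end{equation}

\emph{Step 2: $u$ may be taken Gaussian.} Let $z$ be a standard normal vector independent of $v$. Fix $x\in\R$ and apply Lemma~\ref{lem:swap}, conditionally on $v$, to the matrix $xM/\sigma_n$. By (\ref{eq:small}) and (\ref{eq:norms}), the resulting bound is $o_p(1)$. Characteristic functions are bounded, so
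\[
\E e^{ix(u'Mu-s_n)/\sigma_n}-\E e^{ix(z'Mz-s_n)/\sigma_n}\to0.
\]

\emph{Step 3: the Gaussian case.} Let $\zeta=(\zeta_h)_{|h|\le B_n}$ be standard normal and independent of $v$. Given $v$, the law of a quadratic form in a standard normal vector depends only on its nonzero eigenvalues. Thus $z'Mz-s_n$ has the same law as
\[
\zeta'\Gamma\zeta-s_n=\sum_hK_h^2(\zeta_h^2-1)+\zeta'\Delta\zeta.
\]
By (\ref{eq:small}), $\E(\zeta'\Delta\zeta)^2=\E(\tr\Delta)^2+2\E\|\Delta\|_F^2=o(B_n)$. The sum has independent centered terms. Its variance is $2\sum_hK_h^4\sim\sigma_n^2$, because $K^4$ is Riemann integrable, and the third absolute moments of its terms add up to $O(B_n)=o(\sigma_n^3)$. Lyapunov's theorem finishes the proof.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $M$ be a nonrandom real symmetric $n\times n$ matrix and $z$ a standard normal vector. Then, with $C$ depending only on $\kappa$,
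\[
|\E e^{iu'Mu}-\E e^{iz'Mz}|\le C\Big\{\Big(\sum_tM_{tt}^2\Big)^{1/2}+\|M\|\,\|M\|_F^2\Big\}.
\]
\end{lemma}

\begin{proof}
Let $F(x)=\tr M+\sum_{s\ne t}M_{st}x_sx_t$. The difference $u'Mu-F(u)=\sum_tM_{tt}(u_t^2-1)$ has second moment at most $\kappa\sum_tM_{tt}^2$, and the same is true for $z$. This accounts for the first term of the bound.

Take $z$ independent of $u$, and pass from $F(u)$ to $F(z)$ one coordinate at a time. When $u_t$ is exchanged for $z_t$, the value of $F$ changes from $P+2u_tQ$ to $P+2z_tQ$. Here $(P,Q)$ is independent of $(u_t,z_t)$, and $Q=\sum_{s\ne t}M_{st}x_s$, where each $x_s$ is $u_s$ or $z_s$. The first two moments of $u_t$ and $z_t$ agree, and $|e^{i\theta}-1-i\theta+\theta^2/2|\le|\theta|^3/6$. By (\ref{eq:four}), the exchange therefore changes $\E e^{iF}$ by at most
\[
C\,\E|Q|^3\le C\Big(\sum_sM_{st}^2\Big)^{3/2}\le C\|M\|\sum_sM_{st}^2.
\]
Summing over $t$ gives the second term.
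\end{proof}

The next lemma is needed only for the feasible statistics. For $1\le j\le n-1$ let $\omega_j=\{n/\min(j,n-j)\}^{1/8}$, so that
\[
1\le\omega_j\le n^{1/8},\qquad \sum_j\omega_j^4\le Cn.
\]

\begin{lemma}\label{lem:plug}
Let $\psi_1,\psi_2$ be random functions such that, with probability tending to one and uniformly in $1\le j\le n-1$,
\begin{equation}\label{eq:log}
\ell_{kj}:=\log\frac{f_k(\lambda_j)}{\psi_k(\lambda_j)}=\sum_{m=1}^{q_k}\delta_{km}\phi_{kmj}+o_p(n^{-1/2})\,\omega_j,\qquad k=1,2.
\end{equation}
Suppose that the $\phi_{kmj}$ are nonrandom with $|\phi_{kmj}|\le C\omega_j$, that $|\delta_k|=O_p(\sqrt{q_k/n})$, and that $q_k\ge1$, $q_k^2B_n=o(n)$ and $q_k^4=o(n)$. Then
\[
nT_n[\psi_1,\psi_2]=nT_n+o_p(\sqrt{B_n}).
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $|\ell_{kj}|\le\epsilon_n\omega_j$ with $\epsilon_n=O_p((q_1+q_2)/\sqrt n)$. Thus $\epsilon_n$ is both $o_p(B_n^{-1/2})$ and $o_p(n^{-1/4})$, and $\max_{k,j}|\ell_{kj}|=o_p(1)$.

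Formula (\ref{eq:T}) gives $nT_n[\psi_1,\psi_2]$ once $\xi_j$ and $\eta_j$ are multiplied by $e^{\ell_{1j}/2}$ and $e^{\ell_{2j}/2}$. This changes $|\xi|^2/n$ by
\[
O_p(\epsilon_n)\,n^{-1}\sum_j\omega_j|\xi_j|^2=o_p(B_n^{-1/2}),
\]
by (\ref{eq:R}), and similarly for $|\eta|^2/n$. In view of (\ref{eq:num}) and (\ref{eq:den}), it remains to show that the change in the vector $\xi\bar\eta$ has seminorm $o_p(1)$.

Expanding the exponential, we get
\[
e^{(\ell_{1j}+\ell_{2j})/2}-1=\frac12\sum_{k,m}\delta_{km}\phi_{kmj}+r_j,\qquad \max_j\frac{|r_j|}{\omega_j^2}=o_p(n^{-1/2}).
\]
Set $\phi_{km0}=r_0=0$. Lemma~\ref{lem:num} gives
\[
\E\|\phi_{km}\xi\bar\eta\|_K^2\le CB_n(1+n^{-3/4}\log^2n)\le CB_n,
\]
and so
\[
\Big\|\sum_m\delta_{km}\phi_{km}\xi\bar\eta\Big\|_K\le|\delta_k|\Big(\sum_m\|\phi_{km}\xi\bar\eta\|_K^2\Big)^{1/2}=O_p\big(q_k\sqrt{B_n/n}\big)=o_p(1).
\]
For the remainder, (\ref{eq:norm}), (\ref{eq:R}) and the independence of $\xi$ and $\eta$ give
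\[
\|r\xi\bar\eta\|_K^2\le o_p(n^{-1})\sum_j\omega_j^4|\xi_j|^2|\eta_j|^2=o_p(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Spectral densities are even and $2\pi$-periodic, so the derivatives in Assumption~\ref{as:param} are at most $C\omega_j$ in absolute value at $\lambda_j$. Taylor's formula then gives (\ref{eq:log}), with $q_k$ fixed, $\delta_k=\theta_{k0}-\hat\theta_k$, $\phi_{kmj}$ the $m$th partial derivative of $\log f_k(\lambda_j;\cdot)$ at $\theta_{k0}$, and remainder $O_p(n^{-1})\omega_j$. Apply Lemma~\ref{lem:plug} and Theorem~\ref{th:1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Drop the index $k$ and put $z_j=e^{i\lambda_j}$. Since $|\alpha|$ is bounded away from zero on the unit circle, (\ref{eq:p}) gives, uniformly in $j$,
\[
b_j:=\frac{\hat\alpha(z_j)}{\alpha(z_j)}-1=\sum_{l=1}^p(\hat\alpha_l-\alpha_l)\frac{z_j^l}{\alpha(z_j)}+o(n^{-1/2})=O_p\Big(\frac p{\sqrt n}\Big)=o_p(n^{-1/4}).
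\]
Hence $\log|1+b_j|=\operatorname{Re}b_j+o_p(n^{-1/2})$ uniformly in $j$. By (\ref{eq:far}),
\[
\log\frac{f(\lambda_j)}{\psi(\lambda_j)}=2(\hat d-d)\log|1-z_j|+2\sum_{l=1}^p(\hat\alpha_l-\alpha_l)\operatorname{Re}\frac{z_j^l}{\alpha(z_j)}+o_p(n^{-1/2}).
\]
Since $\big|\log|1-z_j|\big|\le C\omega_j$, this is (\ref{eq:log}) with $q=p+1$ and $\delta=\hat\gamma-\gamma_0$. Apply Lemma~\ref{lem:plug} and Theorem~\ref{th:1}.
\end{proof}

It remains to prove the bound on the prewhitening errors.

\begin{lemma}\label{lem:bartlett}
For $1\le j\le n/2$, we have $\E|R_j|^2+\E|S_j|^2\le C/j$. Consequently (\ref{eq:R}) holds.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $R$. Write $A=A_1$, $d=d_1$ and $\mu=\lambda_j\in(0,\pi]$. Then
\[
R_j=\frac{1}{\sqrt n\,|A(\mu)|}\sum_{t=1}^n\{X_{1t}-A(\mu)u_t\}e^{it\mu}.
\]
The isometry $u_t\mapsto e^{-it\lambda}$ into $L^2(d\lambda/2\pi)$ sends $X_{1t}$ to $e^{-it\lambda}A(\lambda)$. Let $\rho=\rho(\lambda)$ be the distance from $\lambda$ to $\mu$ modulo $2\pi$. Since $|\sum_{t=1}^ne^{it(\mu-\lambda)}|\le\pi/\rho$,
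\[
\E|R_j|^2\le\frac Cn\int_{-\pi}^{\pi}\Big|\frac{A(\lambda)}{A(\mu)}-1\Big|^2\frac{d\lambda}{\rho^2}.
\]
On the arc $\rho\le\mu/2$, the bounds (\ref{eq:A}) and the symmetry of $A$ give $|A'|\le C|A(\mu)|/\mu$. The integrand is therefore at most $C/\mu^2$ there, and the arc contributes at most $C/\mu$. Off the arc, $|\lambda|+\mu\le\rho+2\mu\le5\rho$, so by (\ref{eq:A}) the contribution is at most
\[
C\int_0^\infty\frac{1+(\lambda/\mu)^{-2d}}{(\lambda+\mu)^2}\,d\lambda=\frac C\mu\int_0^\infty\frac{1+x^{-2d}}{(1+x)^2}\,dx.
\]
The last integral is finite because $|d|<1/2$. Thus $\E|R_j|^2\le C/(n\mu)\le C/j$. Finally, $R_{n-j}=\bar R_j$ and $\E|R_0|^2=\E|U_j|^2=1$, which gives (\ref{eq:R}).
\end{proof}

\end{document}
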